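\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Zeroes and rational points through one minor]
{Zeroes and rational points of analytic functions through one minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Comte and Yomdin proved, for five classes of transcendental analytic functions $f$, that the graph of $f$ over a disc meets curves of degree $d$ in polynomially many points, and so has at most $\beta\log^\alpha T$ rational points of height at most $T$. We give a short proof of their theorem, based on Hadamard's inequality and the Schwarz lemma. For random series the exponent drops from $8$ to $4$.
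\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f(z)=\sum_{k\ge0}a_kz^k$ be analytic in the open unit disc and transcendental. Write $D_r=\{|z|\le r\}$, fix $0<r<1$, and for $d\ge1$ let $\cQ_d\subset\CC[X,Y]$ be the space of polynomials of degree at most $d$ in each variable. Counting zeroes with multiplicity, put
$$
\cZ_d(f)=\sup_{P\in\cQ_d\setminus\{0\}}\#\{z\in D_r;\ P(z,f(z))=0\}.
$$
We say that $f$ has a \emph{polynomial B\'ezout bound} if $\cZ_d(f)\le Cd^\alpha$ for some $C,\alpha>0$ and all $d$. Using the total degree would give the same notion.

Such bounds are known for $e^z$ \cite{Ti}, for classes of entire functions \cite{CP}, and for solutions of certain differential equations \cite{Bin}. Comte and Yomdin \cite{CY} obtained them, for $r=1/4$, under five different assumptions on the $a_k$, and deduced that the graph of $f$ has few rational points. Their method is applied to lacunary algebraic curves in \cite{CT}. More recently, Rainer \cite{Ra} has treated quasianalytic graphs, and Binyamini and Salant \cite{BS} have found sharp estimates for integer polynomials on trajectories of vector fields with a global D-property.

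The proof in \cite{CY} estimates a constant attached to the Bautin ideal, deduces that the first Taylor coefficients dominate the others, and applies the theory of Bernstein classes \cite{RY}. It then calls on a multivariate Remez inequality for random series, on the multiplicity theorems of Nesterenko and Gabrielov and results of \cite{Bin} for differential equations, and on a covering by many algebraic curves for rational points.

None of these is needed below. A linear combination with many zeroes is small, and it can be substituted for one column of a minor of Taylor coefficients. So the minor is small, and it only remains to find a minor that is not. We obtain the following results.

\begin{itemize}
\item[(1)] A single minor bounds the number of zeroes in a linear family (Proposition \ref{prop:main}).
\item[(2)] A polynomial B\'ezout bound holds when the $a_k$ are rational with controlled denominators, and either the transcendence indices or the Bautin multiplicities grow polynomially (Theorems \ref{thm:nu} and \ref{thm:eta}).
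\item[(3)] It holds for the lacunary series of \cite{CY} (Theorem \ref{thm:lac}) and for solutions of differential equations over $\QQ$ (Theorem \ref{thm:ode}).
\item[(4)] For random series, $\cZ_d(f)=O(d^4)$ almost surely (Theorem \ref{thm:random}). The relevant minor turns out to be monic in $a_{d+1}$, which reduces the question to one variable.
\item[(5)] In all these cases the graph has at most $\beta\log^\alpha T$ rational points of height at most $T$ (Theorem \ref{thm:final}, the main theorem of \cite{CY}).
\end{itemize}

The only result we quote beyond textbook material is the effective Nullstellensatz. It is used once, for differential equations.

Several ideas are borrowed. Counting zeroes by means of a minor and a Jensen-type inequality is the strategy of both \cite{CY} and \cite{Bin}. The arguments of Sections \ref{ss:nu}--\ref{ss:lac} are condensed from \cite{CY}, and the other debts are indicated where they occur. What we contribute is the direct route through Section \ref{sec:lin}, the treatment of random series, and short proofs in place of the results quoted in \cite{CY}.

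Section \ref{sec:lin} concerns general linear families. Section \ref{sec:bez} gives the deterministic B\'ezout bounds, Section \ref{sec:random} the random one, and Section \ref{sec:rat} the application to rational points.

\section{Zeroes in a linear family}\label{sec:lin}

Let $g_j(z)=\sum_k c_{k,j}z^k$, $j=1,\dots,m$, be analytic near $D_R$ and bounded by $B$ on $D_R$. We write $\|g\|_r=\max_{D_r}|g|$.

\begin{defn}
A \emph{$b$-minor} of $g_1,\dots,g_m$ is a determinant
$$
\Delta=\det(c_{k_i,j})_{1\le i,j\le m},\qquad 0\le k_1<\dots<k_m\le b.
$$
\end{defn}

If some minor is non-zero, the $g_j$ are linearly independent.

\begin{lem}\label{lem:had}
Let $g=\sum\lambda_jg_j$ with $\max|\lambda_j|=1$, and let $0<r\le R$. Then every $b$-minor satisfies
$$
|\Delta|\,R^{k_1+\dots+k_m}\le B^{m-1}(R/r)^b\,\|g\|_r .
$$
\end{lem}

\begin{proof}
Say $|\lambda_1|=1$. Replacing $g_1$ by $g=\sum c_kz^k$ does not change $|\Delta|$. Multiply the $i$-th row by $R^{k_i}$. By Parseval's identity, the last $m-1$ columns now have Euclidean length at most $B$, and the squared length of the first is at most
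$$
\sum_{k\le b}|c_k|^2R^{2k}\le (R/r)^{2b}\sum_k|c_k|^2r^{2k}\le (R/r)^{2b}\|g\|_r^2 .
$$
Apply Hadamard's inequality.
\end{proof}

The second lemma is the classical Schwarz lemma with several zeroes.

\begin{lem}\label{lem:sch}
Let $g$ be analytic near $D_R$, with at least $N$ zeroes in $D_r$, $r<R$. Then $\|g\|_r\le\theta^N\|g\|_R$, where $\theta=2rR/(R^2+r^2)<1$.
\end{lem}

\begin{proof}
We may take $R=1$. Divide $g$ by the factors $\phi_w(z)=(z-w)/(1-\bar wz)$ attached to the $N$ zeroes $w$. The quotient is bounded by $\|g\|_1$, by the maximum principle. On $D_r$ we have
$$
1-|\phi_w(z)|^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2}\ge\frac{(1-r^2)^2}{(1+r^2)^2}=1-\theta^2 .\qedhere
$$
\end{proof}

Since $\|g\|_R\le mB$ in Lemma \ref{lem:had}, the two lemmas give our basic inequality.

\begin{prop}\label{prop:main}
If a non-trivial linear combination of $g_1,\dots,g_m$ has at least $N$ zeroes in $D_r$, $r<R$, then every $b$-minor satisfies
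$$
|\Delta|\,R^{k_1+\dots+k_m}\le mB^m(R/r)^b\,\theta^N .
$$
\end{prop}

\begin{remark}
For $R=B=1$ and $r=1/4$ we have $\theta<1/2$, so a non-zero $b$-minor gives
\begin{equation}\label{eq:norm}
N\le 2b+\log_2(m/|\Delta|).
\end{equation}
The bound in \cite[Section 2]{CY} is $5b\log(4+2(b+1)m^m/|\Delta|)$. For a linearly dependent family, one keeps only the columns of a non-zero minor of maximal size.
\end{remark}

\section{B\'ezout bounds for transcendental graphs}\label{sec:bez}

\subsection{The family of monomials}

Fix $R\in(r,1)$ and $A\ge\max(1,\|f\|_R)$. The \emph{monomials of $f$} are the $m=(d+1)^2$ functions $z^if^j$, $0\le i,j\le d$, ordered by increasing $i+(d+1)j$. They are bounded by $A^d$ on $D_R$.

\begin{cor}\label{cor:main}
If the monomials of $f$ have a $b$-minor $\Delta\ne0$, then
$$
\cZ_d(f)\le C\big(d^2b+\log^+(1/|\Delta|)\big),
$$
where $C$ depends only on $r$, $R$ and $A$.
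\end{cor}

\begin{proof}
Take logarithms in Proposition \ref{prop:main}, with $B=A^d$. Use $\sum k_i\le mb$, $m\le4d^2$ and $b\ge m-1\ge d$.
\end{proof}

It therefore suffices to find, for each $d$, a $b$-minor with $b$ and $\log(1/|\Delta|)$ polynomially bounded in $d$.

\subsection{Bounds from the transcendence index}\label{ss:nu}

\begin{lem}\label{lem:arith}
Let $y_1,\dots,y_n\in\QQ[[z]]$, and let $H$ be a common denominator of their coefficients up to order $b$. Let $g_1,\dots,g_m$ be monomials of degree at most $D$ in the $y_i$, no non-trivial complex combination of which vanishes to order greater than $b$. Then they have a $b$-minor with $|\Delta|\ge H^{-Dm}$.
\end{lem}

\begin{proof}
The matrix $(c_{k,j})_{k\le b,\,j\le m}$ has trivial kernel, so it has a non-zero minor of size $m$. Its entries lie in $H^{-D}\ZZ$.
\end{proof}

The \emph{transcendence index} $\nu_d$ is the largest order at $0$ of $P(z,f(z))$, for $P\neq0$ of total degree at most $d$. The \emph{Bautin index} $b_d$ is the same maximum over $P\in\cQ_d\setminus\{0\}$, so that $\nu_d\le b_d\le\nu_{2d}$. When the $a_k$ are rational, $h_l$ is the largest denominator of $a_0,\dots,a_l$.

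\begin{thm}\label{thm:nu}
If the $a_k$ are rational, and the sequences $(\nu_d)$ and $(\log h_l)$ are polynomially bounded, then $f$ has a polynomial B\'ezout bound.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:arith} to the series $z$ and $f$, with $b=\nu_{2d}$, $D=2d$ and $H\le h_b^{b+1}$. Then apply Corollary \ref{cor:main}.
\end{proof}

\subsection{Bounds from the Bautin multiplicity}\label{ss:eta}

Let $g_1,\dots,g_m$ be the monomials of $f$. The \emph{Bautin determinant} is the Wronskian
$$
\Delta_d(z)=\det\big(g_j^{(k)}(z)/k!\big)_{0\le k<m,\ 1\le j\le m},
$$
and the \emph{Bautin multiplicity} $\eta_d$ is its order at $0$. (The definition in \cite{CY} recentres the powers of $z$ at the base point, which is a unipotent change of columns.)

\begin{thm}\label{thm:eta}
If the $a_k$ are rational, and the sequences $(\eta_d)$ and $(\log h_l)$ are polynomially bounded, then $f$ has a polynomial B\'ezout bound.
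\end{thm}

\begin{proof}
Take a combination of the $g_j$ of order $b_d$, and substitute it for one of the $g_j$ that occur in it. This multiplies $\Delta_d(z)$ by a non-zero constant, and every entry of the new column has order at least $b_d-m+1$. Hence $\nu_d\le b_d\le\eta_d+m-1$, and Theorem \ref{thm:nu} applies.
\end{proof}

\subsection{Lacunary series}\label{ss:lac}

\begin{thm}\label{thm:lac}
Let $f=\sum_{k\ge1}u_kz^{n_k}$, where, for some $q>2$, $p>0$ and all $k$,
\begin{equation}\label{eq:lac}
n_k^2<n_{k+1}\le n_k^q,\qquad |u_k|\ge e^{-n_k^p}.
\end{equation}
Then $f$ has a polynomial B\'ezout bound.
\end{thm}

\begin{proof}
Since $\cZ_d(f)$ is non-decreasing in $d$, we may assume $d\ge n_1$. Let $n=n_l$ be the first exponent greater than $d$, so that $n\le d^q$, and let $F=\sum_{k\le l}u_kz^{n_k}$. For $i,j\le d$, the polynomial $z^iF^j$ has leading term $u_l^jz^{jn+i}$. The exponents $jn+i$ are distinct and less than $n^2$, and $z^if^j$ agrees with $z^iF^j$ up to order $n^2$. So the minor of the monomials of $f$ on the rows $jn+i$ is triangular, and equals $u_l^{d(d+1)^2/2}$. Corollary \ref{cor:main} applies with
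$$
b=dn+d\le2d^{q+1},\qquad \log(1/|\Delta|)\le2d^3n^p\le2d^{pq+3}.\qedhere
$$
\end{proof}

\begin{remark}
For $d\ge n_1$ this also shows $\nu_d<n^2\le d^{2q}$. If $f$ is analytic near $D_1$ and bounded there by $1$, and $r=1/4$, then \eqref{eq:norm} gives $\cZ_d(f)\le6d^{q+1}+3d^{pq+3}$ in the same range. Both bounds improve on those of \cite[Section 3.4]{CY}.
\end{remark}

\subsection{Differential equations}\label{ss:ode}

We use the effective Nullstellensatz in the following form \cite[Corollary 1.7]{Ko}.

\smallskip
\noindent\emph{Let $I\subset\CC[x_1,\dots,x_n]$ be generated by polynomials of degree at most $D$, with $D\ge3$. If $u$ vanishes on the zero set of $I$, then $u^{D^n}\in I$.}
\smallskip

Part (i) of the next lemma is a weak form of the multiplicity estimates of \cite{Ne,Ga}. The idea of differentiating to lower the dimension goes back at least to Brownawell and Masser \cite{BM}. A similar use of the effective Nullstellensatz appears in differential elimination \cite{DJS}.

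\begin{lem}\label{lem:ode}
Let $\xi$ be a polynomial vector field on $\CC^n$, and let $\gamma(z)$ be the germ of its trajectory with $\gamma(0)=x$.
\begin{itemize}
\item[(i)] If $\deg P\le d$ and $P\circ\gamma\not\equiv0$, the order of $P\circ\gamma$ at $0$ is bounded by a polynomial in $d$ depending only on $\xi$.
\item[(ii)] If $\xi$ and $x$ are defined over $\QQ$, the Taylor coefficients of $\gamma$ up to order $b\ge2$ are rational, with a common denominator $e^{O(b\log b)}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\delta$ be the degree of $\xi$. Viewing $\xi$ as a derivation, we have $(P\circ\gamma)^{(k)}(0)=\xi^kP(x)$.

(i) Let $V_k$ be the zero set of $I_k=(P,\xi P,\dots,\xi^kP)$, and put $t=(d+k\delta+3)^n$. If $u$ vanishes on $V_k$, then $u^t\in I_k$, so $\xi^t(u^t)\in I_{k+t}$. By Leibniz's rule, $\xi^t(u^t)\equiv t!\,(\xi u)^t$ modulo $u$. Hence
\begin{equation}\label{eq:step}
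u|_{V_k}=0\ \Longrightarrow\ \xi u|_{V_{k+t}}=0 .
\end{equation}

Suppose that an irreducible component $W$ of $V_k$ through $x$ lies in $V_{k+t}$. Choose a polynomial $v$ that vanishes on the other components of $V_k$ but not identically on $W$. If $u|_W=0$, then \eqref{eq:step} applied to $uv$ shows that $v\,\xi u$ vanishes on $W$, and so $\xi u|_W=0$. Starting from $u=P$, we find that all the $\xi^jP$ vanish at $x$, which contradicts $P\circ\gamma\not\equiv0$.

Thus the local dimension at $x$ drops from $V_k$ to $V_{k+t}$, as long as $x\in V_k$. Put $k_0=0$ and $k_{i+1}=k_i+(d+k_i\delta+3)^n$. Since $\dim V_0<n$, we get $x\notin V_{k_n}$. So the order is at most $k_n$, which is a polynomial in $d$.

(ii) Choose an integer $L\ge1$ such that $L\xi$ and $Lx$ are integral. If $P$ is a coordinate function, $(L\xi)^kP$ has integer coefficients and degree at most $1+k\delta$. So $b!\,L^{b+1+b\delta}$ is a common denominator of the numbers $\xi^kP(x)/k!$, $k\le b$.
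\end{proof}

Condition (a) below is the meaning given in \cite[Section 3.5]{CY} to an algebraic differential equation with rational coefficients and initial conditions. Linear equations are also discussed there. As they may be singular at the origin, we include them separately; this case is also covered by \cite{Bin}.

\begin{thm}\label{thm:ode}
A transcendental $f$ has a polynomial B\'ezout bound in each of the following cases.
\begin{itemize}
\item[(a)] $f^{(n)}=Q(z,f,\dots,f^{(n-1)})$, where $Q$ is a polynomial over $\QQ$ and $f(0),\dots,f^{(n-1)}(0)\in\QQ$.
\item[(b)] $p_nf^{(n)}+\dots+p_0f=0$, where $p_i\in\QQ[z]$ and $p_n\ne0$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The curve $(z,f,\dots,f^{(n-1)})$ is a trajectory of a polynomial vector field over $\QQ$, starting at a rational point. Lemma \ref{lem:ode} gives both hypotheses of Theorem \ref{thm:nu}.

(b) We move the base point. Choose $R$ so that $p_n\ne0$ on $|z|=R$, and a closed disc $D'\subset D_r$, with rational centre $z_0$ and radius $\rho$, on which $p_n\neq0$. Let $y_1,\dots,y_n$ be a basis of solutions near $D'$ with rational initial conditions at $z_0$. The functions $z$, $1/p_n$ and $y_i^{(k)}$, $k<n$, form a trajectory of a polynomial vector field over $\QQ$, and take rational values at $z_0$.

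From the monomials of degree at most $2d$ in $z,y_1,\dots,y_n$, extract a basis $g_1,\dots,g_M$ of their span. By Lemmas \ref{lem:ode} and \ref{lem:arith}, it has a $b$-minor $\Delta$ at $z_0$ with $M$, $b$ and $\log(1/|\Delta|)$ polynomially bounded in $d$.

Let $P\in\cQ_d\setminus\{0\}$, and let $g=P(z,f)$ have $N$ zeroes in $D_r$. Since $f$ is a linear combination of the $y_i$, we may scale $P$ so that $g=\sum\lambda_jg_j$ with $\max|\lambda_j|=1$. Continue this identity along a fixed path in $D_R$ that avoids the zeroes of $p_n$, goes from $z_0$ to the circle $|z|=R$, and runs once around it. On this path and on $D'$ we have $|g_j|\le K^d$, with $K$ independent of $d$. Hence $\|g\|_R\le MK^d$. Lemma \ref{lem:had} on $D'$ (with both radii equal to $\rho$) and Lemma \ref{lem:sch} give
$$
|\Delta|\,\rho^{Mb}\le K^{d(M-1)}\|g\|_r\le MK^{dM}\theta^N ,
$$
so $N$ is polynomially bounded in $d$.
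\end{proof}

\section{Random series}\label{sec:random}

In this section the $a_k$ are independent and uniformly distributed in $[-1,1]$. We can take $A=1/(1-R)$ for all such series.

\begin{thm}\label{thm:random}
For every $\kappa\in(0,1)$ there is a constant $C_\kappa$ such that, with probability at least $1-\kappa$, the series $f$ is transcendental and $\cZ_d(f)\le C_\kappa d^4$ for all $d\ge1$. In particular, $\cZ_d(f)=O(d^4)$ almost surely.
\end{thm}

\begin{proof}
Let $\Delta=\Delta_d(0)$ be the minor of the monomials of $f$ on the rows $0,\dots,m-1$. The coefficients of $z^if^j$ are homogeneous of degree $j$ in the $a_k$. So $\Delta$ is a homogeneous polynomial in $a_0,\dots,a_{m-1}$, of degree $s=d(d+1)^2/2\le2d^3$. For $f=z^{d+1}$ the monomials are $1,z,\dots,z^{m-1}$, and $\Delta=1$. Therefore $\Delta$ is \emph{monic of degree $s$ in $a_{d+1}$}.

Fix the other coefficients. If $|\Delta|<\varepsilon^s$, then $a_{d+1}$ is within $\varepsilon$ of one of the $s$ roots, and this has probability at most $s\varepsilon$. Take $\varepsilon=\kappa/(4d^5)$. By Fubini's theorem, and since $\sum_d\kappa/(2d^2)<\kappa$, with probability at least $1-\kappa$ we have
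$$
\log(1/|\Delta_d(0)|)\le2d^3\log(4d^5/\kappa)\qquad\text{for all }d\ge1 .
$$
These minors are then non-zero, so $f$ is transcendental. Corollary \ref{cor:main} applies with $b=m-1\le3d^2$.
\end{proof}

\section{Rational points on the graph}\label{sec:rat}

Let $\Gamma_f$ be the graph of $f$ over $D_r$. We denote by $\Gamma_f(\QQ,T)$ the set of its points in $\QQ^2$ of height at most $T$, that is, with numerators and denominators at most $T$ in absolute value.

The next statement belongs to the determinant method of Bombieri and Pila \cite{BP}. That one curve suffices was shown by Masser \cite[Proposition 2]{Ma}. We prove it with an interpolation determinant, in the manner of Laurent \cite{La}.

\begin{prop}\label{prop:curve}
If $d\ge2\log(4AT^2)/\log(R/r)$, then some non-zero $P\in\cQ_d$ vanishes on $\Gamma_f(\QQ,T)$.
\end{prop}

\begin{proof}
Otherwise, the values of the monomials $g_1,\dots,g_m$ of $f$ at these points form a matrix of rank $m$. So there are $m$ points $(z_i,f(z_i))\in\Gamma_f(\QQ,T)$ for which
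$$
\Phi(w)=\det\big(g_j(wz_i)\big)_{1\le i,j\le m}
$$
satisfies $\Phi(1)\ne0$. Clearing denominators in each row gives $|\Phi(1)|\ge T^{-2dm}$.

On $|w|\le R/r$, the function $\Phi$ is analytic and bounded by $m!\,A^{dm}$. Its $j$-th column is $\sum_kc_{k,j}w^k(z_i^k)_i$. When we expand by multilinearity, only terms with $m$ distinct exponents $k$ survive, so $\Phi$ has order at least $m(m-1)/2$ at $0$. By the Schwarz lemma,
$$
T^{-2dm}\le|\Phi(1)|\le m!\,A^{dm}(r/R)^{m(m-1)/2}.
$$
Since $m!\le m^m\le4^{dm}$ and $m-1>d^2$, we get $(R/r)^{d/2}<4AT^2$, contrary to the assumption on $d$.
\end{proof}

\begin{thm}[Comte--Yomdin]\label{thm:final}
Let $f$ be analytic in the open unit disc and transcendental, and let $0<r<1$. Suppose that one of the following holds.
\begin{enumerate}
\item The $a_k$ are rational, and $(\log h_l)$ and $(\nu_d)$ are polynomially bounded.
\item The $a_k$ are rational, and $(\log h_l)$ and $(\eta_d)$ are polynomially bounded.
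\item $f$ is a lacunary series satisfying \eqref{eq:lac}.
\item $f$ satisfies a differential equation as in Theorem \ref{thm:ode}.
\item $f$ is a random series as in Section \ref{sec:random}.
\end{enumerate}
Then (almost surely, in the last case) there are $C,\alpha,\beta>0$ such that, for all $d\ge1$ and $T\ge2$,
$$
\cZ_d(f)\le Cd^\alpha\qquad\text{and}\qquad\#\Gamma_f(\QQ,T)\le\beta\log^\alpha T .
$$
In the last case one can take $\alpha=4$.
\end{thm}

\begin{proof}
The first inequality is given by Theorems \ref{thm:nu}, \ref{thm:eta}, \ref{thm:lac}, \ref{thm:ode} and \ref{thm:random} respectively. By Proposition \ref{prop:curve}, $\#\Gamma_f(\QQ,T)\le\cZ_d(f)$ for some $d=O(\log T)$, which gives the second.
\end{proof}

\end{document}
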